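\documentclass[prd,preprint,nofootinbib,amsfonts,amsmath,amssymb]{revtex4}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\stmt}[1]{\par\vspace{0.2cm}\noindent\textbf{#1}~}
\newcommand{\stmtend}{\par\vspace{0.2cm}}

\begin{document}
\title{Rigidity of null wave fronts as Ryu-Takayanagi surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that a wave front of null rays from a point on the AdS boundary is a Ryu-Takayanagi surface, and that counting the rays gives the entanglement entropy. We determine when such a wave front is extremal, in every dimension and without any symmetry. Under the null energy condition and standard causal and asymptotic conditions, a single smooth wave front is extremal if and only if the whole causal wedge behind it is locally AdS. The proof rests on a reciprocity law: the past and the future horizon of the wedge lose the same area by focusing, even when they have caustics. This lost area is nonnegative, is monotone under inclusion of wedges, and vanishes only for locally AdS wedges. In four or more bulk dimensions, the ray count is exactly the vacuum entropy plus the modular energy, and the lost area bounds the relative entropy from below.
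\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the AdS/CFT correspondence, the entanglement entropy (EE) of a boundary region $A$ is given by the Ryu-Takayanagi (RT) formula and its covariant extension \cite{RT,HRT},
\begin{equation}
S_A=\frac{\Area(\mathcal{M}_A)}{4G_N},
\end{equation}
where $\mathcal{M}_A$ is the smallest extremal surface homologous to $A$. In static spacetimes the same number is the maximal flux of a divergenceless vector field of bounded norm, whose flow lines are called bit threads \cite{FH}.

Tsujimura and Nambu \cite{TN} proposed to realize both objects with light. The null rays emitted from a boundary point would be the bit threads, their wave fronts would be the RT surfaces of balls, and the number of rays would be the EE. They verified this in the BTZ spacetime, and argued that the wave fronts are extremal in static spherically symmetric vacuum spacetimes of any dimension.

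Such a wave front is the causal information surface of a ball, introduced by Hubeny and Rangamani \cite{HR}. It agrees with the RT surface in pure AdS and in BTZ, while generically the RT surface lies deeper in the bulk and has less area \cite{HR,Wall,HRTonni}. Agreement of the two surfaces has been related to locality of the boundary modular flow \cite{EPS,CW}. Sugiura and Takeda \cite{ST} describe the question of when they agree as unanswered, and report numerical agreement for higher dimensional AdS black holes.

In this paper we answer that question for smooth surfaces and conformally flat boundaries without sources. We allow time dependence and any matter that obeys the null energy condition. We prove that if the expansion of the rays vanishes on \emph{one} wave front, then the \emph{entire} causal wedge is locally AdS. Thus a condition on a surface of codimension two fixes the curvature in an open region that the rays never enter. We also show that envelopes of wave fronts give no further extremal surfaces. In particular, the claim of \cite{TN} is correct in three bulk dimensions and fails for black holes in higher dimensions. For a bulk of dimension $d+1\ge4$ it is replaced by the nonlinear identity
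\begin{equation}
\frac{\Area(\Xi)+D}{4G_N}=\frac{N}{4G_N}=S_A^{\rm vac}+K_A .
\label{eq:intro}
\end{equation}
Here $\Xi$ is the wave front, $N$ is the number of rays, $K_A$ is the vacuum modular energy, and $D\ge0$ is the area lost by focusing.

Two earlier works are closest to ours. Bunting, Fu and Marolf \cite{BFM} showed, for pure gravity with $d>2$, that the flow of horizon generators through a cutoff surface is governed by the boundary stress tensor. Together with the area theorem this gave them a second law, and \eqref{eq:intro} for a single horizon is in essence an integrated form of that law. The expansion of null geodesics near the boundary that we use also appears in \cite{KW}. Our new step is to compare the two horizons of one wedge, which yields reciprocity, monotonicity in both tips, and rigidity. Paternain and Woolgar \cite{PW} recently proved rigidity theorems under the hypothesis that all rays from \emph{every} boundary point refocus at the antipode. Our last step, from vanishing tidal forces to constant curvature, is the one they use under the null energy condition in three and four dimensions. Our hypothesis, however, involves only one source point and a finite time.

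The result also bears on the relative entropy $K_A-(S_A-S_A^{\rm vac})$. Its positivity was studied holographically in \cite{BCHM}, read as a positive energy condition for subregions in \cite{LLOSV}, and related to bulk causality in \cite{AKLL}. The quantities $K_A$, $S_A$ and $\Area(\Xi)$ were compared numerically for solitons in \cite{GR}. We obtain an explicit lower bound for the relative entropy, and a classical proof that it can vanish only if the causal wedge is locally AdS.

The paper is organized as follows. Section II examines wave fronts in the Schwarzschild-AdS spacetime. Section III states and proves the general results. Section IV derives the flux formula and applies it to a black brane, and Section V is a summary. Two lemmas are proved in the appendices. The AdS radius is set to one.

\section{Null wave front and RT surface}

We begin with an example which shows what distinguishes the BTZ spacetime from higher dimensional black holes.

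\subsection{Mean curvature of a wave front}

Consider the vacuum metric
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2\left(d\theta^2+\sin^2\theta\, d\Omega_{d-2}^2\right),\qquad f=r^2+1-\frac{m}{r^{d-2}},
\end{equation}
and null rays leaving a boundary point at $\theta=0$. Let $\lambda$ be an affine parameter, $k$ the tangent, and $\omega=f\dot t$ and $p_\theta=r^2\dot\theta$ the conserved charges. A constant time section of the congruence has mean curvature $f^{1/2}\Theta/\omega$, where $\Theta$ is the expansion \cite{TN}. The Raychaudhuri equation is
\begin{equation}
\dot\Theta=-\frac{\Theta^2}{d-1}-\sigma^2-R_{kk},\qquad \sigma^2:=\sigma_{ab}\sigma^{ab},\quad R_{kk}:=R_{ab}k^ak^b .
\label{eq:ray}
\end{equation}
The source is at $\lambda=-\infty$, where $\Theta\to0$ (see Lemma 1 below). In vacuum, therefore, $\Theta$ vanishes at a point before the first conjugate point if and only if $\Theta$ and $\sigma$ vanish on the whole preceding part of the ray. For $d=2$ there is no shear, and the wave fronts are extremal.

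\subsection{Shear in higher dimensions}

In \cite{TN} the shear is dropped on the ground of axial symmetry. For $d\ge3$, this symmetry equates the expansion rates in the $d-2$ directions around the axis, but does not relate them to the rate in the orbital plane.

Rays that differ by a small rotation about the axis have a separation proportional to $\xi=r\sin\theta$. From $\dot r^2=\omega^2-p_\theta^2f/r^2$ we find
\begin{equation}
\ddot\xi=(\ddot r-r\dot\theta^2)\sin\theta
=-\frac{p_\theta^2}{r^4}\left(1-f+\frac{rf'}{2}\right)\xi
=-\frac{d}{2}\,\frac{m\,p_\theta^2}{r^{d+2}}\,\xi .
\label{eq:xi}
\end{equation}
If $\Theta$ and $\sigma$ vanished on an initial segment, $\xi$ would be a nonzero constant there. This is impossible when $m p_\theta\neq0$. Hence $\Theta<0$ on every nonradial ray up to its first conjugate point, and no open piece of a wave front formed by such segments is extremal. The agreement reported in \cite{ST} cannot be exact. We explain in Section IV why it is nevertheless very close for small balls.

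\section{Null wave front and extremal surface}

\subsection{Assumptions and statements}

Let $(M,g)$ have dimension $d+1\ge3$ and a smooth conformal completion $\bar M=M\cup\pa M$, $\bar g=\Omega^2g$, with timelike boundary. The sets $I^\pm$ and $J^\pm$ are taken in $\bar M$. Let $U\subset\pa M$ be a causally convex open set which is conformal to a causally convex open set of Minkowski spacetime. We assume the following throughout.
\begin{itemize}
\item[(i)] $R_{kk}\ge0$ for every null vector $k$.
\item[(ii)] $\bar M$ is globally hyperbolic. Two points of $\pa M$ are causally (chronologically) related in $\bar M$ only if they are so related in $\pa M$.
\item[(iii)] Near $U$ we have $\Omega=z$ and
\begin{equation}
g=\frac{1}{z^2}\left[dz^2+\left(\eta_{\mu\nu}+z^d\tau_{\mu\nu}(z,x)\right)dx^\mu dx^\nu\right],
\label{eq:FG}
\end{equation}
where $\tau_{\mu\nu}$ is smooth up to $z=0$. The boundary stress tensor $T_{\mu\nu}=\frac{d}{16\pi G_N}\tau_{\mu\nu}(0,x)$ is traceless and conserved.
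\end{itemize}
Condition (ii) is the usual absence of shortcuts through the bulk \cite{GW}. Condition (iii) is the Fefferman-Graham form in the absence of boundary sources \cite{HSS}. No further field equation is used.

A \emph{diamond} is a pair $p,q\in U$ with $q\in I^+(p)$. Its \emph{interior} is $U\cap I^+(p)\cap I^-(q)$. We choose Minkowski coordinates $(t,\bx)$ with $p=(-R,\mathbf 0)$ and $q=(R,\mathbf 0)$, and let $A$ be the ball $|\bx|\le R$ at $t=0$. The \emph{wedge} and the \emph{wave front} are
\begin{equation}
W(p,q)=M\cap I^+(p)\cap I^-(q),\qquad \Xi(p,q)=M\cap\pa J^+(p)\cap\pa J^-(q).
\end{equation}
If the spacetime is static and $q$ is the time reflection of $p$, then $\Xi$ is the constant time section of $\pa J^+(p)$ halfway between them. This is the wave front of \cite{TN}, with the rays that have been overtaken by others removed.

A \emph{ray from $p$} is a future directed null geodesic that enters $M$ at $p$. A \emph{ray to $q$} is defined in the time reversed way. The diamond is \emph{transversal} if no ray from $p$ that meets $\Xi$ ends at $q$. The endpoints in $U$ of the rays from $p$ form a smooth image of a $(d-1)$-dimensional manifold, so for a given $p$ almost every $q$ gives a transversal diamond. The wave front is \emph{regular} if the diamond is transversal and $\Xi$ is a smooth spacelike surface of codimension two.

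\stmt{Proposition 1}
For a regular wave front $\Xi(p,q)$ the following are equivalent.
\begin{itemize}
\item[(a)] $\Xi$ is extremal.
\item[(b)] The expansion of the rays from $p$ vanishes on $\Xi$.
\item[(c)] $W(p,q)$ is locally AdS, that is, it has constant curvature $-1$.
\end{itemize}
\stmtend

The corollary covers regions of any shape: take $\mathcal D$ to be the boundary domain of dependence of the region.

\stmt{Corollary 1}
Let $\mathcal D\subset U$ be compact. Suppose that $\Xi_{\mathcal D}=M\cap\pa J^+(\mathcal D)\cap\pa J^-(\mathcal D)$ is a smooth spacelike surface of codimension two, and that no null geodesic with both endpoints in $\mathcal D$ meets it. If $\Xi_{\mathcal D}$ is extremal, each of its components is the wave front of a single diamond, and the wedge of that diamond is locally AdS. In particular, each component ends on a round sphere.
\stmtend

\subsection{Area lost by focusing}

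Let $\gamma_y(s)$ be the ray from $p$ with $\bar g$-affine parameter $s$ and initial tangent
\begin{equation}
\pa_t+\cos\alpha\;\bn\cdot\pa_{\bx}+\sin\alpha\,\pa_z,\qquad 0<\alpha\le\pi/2,\quad\bn\in \mathrm S^{d-2}.
\end{equation}
The label $y=(\alpha,\bn)$ runs over an open hemisphere $\mathbb H$. Its edge $\alpha=0$ labels the generators of the boundary light cone.

The Jacobi fields $\pa_{y^i}\gamma_y$ define a semidefinite form $h_{ij}(s)=g(\pa_{y^i}\gamma_y,\pa_{y^j}\gamma_y)$ on $\mathbb H$. It is the metric induced on any section of the congruence through the given point. Since $z=s\sin\alpha+O(s^2)$, this form tends to the hyperbolic metric as $s\to0$. We denote the limiting area element by
\begin{equation}
d\mu=\frac{\cos^{d-2}\alpha}{\sin^{d-1}\alpha}\,d\alpha\,d\bn ,
\label{eq:mu}
\end{equation}
and the area element of $h(s)$ by $a(y,s)\,d\mu$. The measure $\mu$ counts rays. It is a limit of physical areas, so it does not depend on the Lorentz frame.

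\stmt{Lemma 1}
Up to the first conjugate point, $a$ is nonincreasing from its initial value $1$. If $a=1$ or $\Theta=0$ at some point before it, then on the whole preceding segment $a=1$, $\Theta=\sigma=0$, and
\begin{equation}
R_{abcd}k^aX^bk^cX^d=0\quad\text{for all }X\perp k .
\label{eq:tidal}
\end{equation}
\stmtend

\noindent\textit{Proof.} This is the argument of the area theorem \cite{HE}. The $g$-affine parameter obeys $d\lambda=ds/\Omega^2$, so $\lambda\to-\infty$ at $p$. For $\rho=a^{1/(d-1)}$, Eq.~\eqref{eq:ray} reads
\begin{equation}
\ddot\rho=-\frac{\rho}{d-1}\left(\sigma^2+R_{kk}\right)\le0 .
\label{eq:rho}
\end{equation}
A concave function with a finite limit at $-\infty$ has $\dot\rho\to0$ there. Therefore
\begin{equation}
\rho(\lambda)=1-\frac{1}{d-1}\int_{-\infty}^{\lambda}(\lambda-\lambda')\,\rho\,(\sigma^2+R_{kk})\,d\lambda' .
\label{eq:int}
\end{equation}
The integrand is nonnegative, and it vanishes on the whole segment if $\rho=1$ or $\dot\rho=0$ at the end. In that case $\Theta=\sigma=0$, so the Jacobi fields are parallel modulo $k$. The Jacobi equation then gives \eqref{eq:tidal}. \hfill$\square$

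We say that a ray \emph{arrives} if it meets $\Xi$. It then lies on $\pa J^+(p)$ up to that point, and has no earlier conjugate point. In a transversal diamond a ray meets $\Xi$ at most once. Indeed, a segment between two points of $\Xi$, followed by a ray to $q$, would be achronal and hence an unbroken geodesic.

Let $a^+(y)$ be the value of $a$ where the ray first meets $\Xi$, and put $a^+(y)=0$ if it does not arrive. Define $a^-$ in the same way from the rays to $q$. The areas lost on the two horizons are
\begin{equation}
D^\pm(p,q)=\int_{\mathbb H}\left(1-a^\pm\right)d\mu\ \ge0 .
\label{eq:D}
\end{equation}
By \eqref{eq:int}, they measure the shear and null energy on each horizon, together with the rays lost at caustics and crossings.

\stmt{Proposition 2}
The quantities $D^\pm$ are finite and have the following properties.
\begin{itemize}
\item[(a)] (Reciprocity) For a transversal diamond, $D^+=D^-=:D$.
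\item[(b)] (Monotonicity) If $(p',q')$ and $(p,q)$ are transversal and $p',q'$ lie in the interior of $(p,q)$, then $D(p',q')\le D(p,q)$.
\item[(c)] (Rigidity) For any diamond, $D^+(p,q)=0$ implies that $W(p,q)$ is locally AdS.
\end{itemize}
\stmtend

No smoothness of the horizons is assumed here. The proof needs two more lemmas. The first describes the rays that graze the boundary and is proved in Appendix A. Write $\tau_{kk}(s,\bn)=\tau_{\mu\nu}k^\mu k^\nu$ with $k=(1,\bn)$, evaluated at the boundary point $(s-R,s\bn)$. Define
\begin{align}
&w(s,\bn)=\frac d2\int_0^s(s-u)\,u^{d-1}\tau_{kk}(u,\bn)\,du && (d\ge3),\label{eq:w}\\
&\psi_\bn''=\tau_{kk}\,\psi_\bn,\qquad\psi_\bn(0)=0,\quad\psi_\bn'(0)=1 && (d=2).\label{eq:psi}
\end{align}

\stmt{Lemma 2}
The set of $(y,s)$ with $y\in\overline{\mathbb H}$ and $\gamma_y(s)\in\Xi\cup\pa A$ is compact, and on this set $\gamma_y(s)\in\pa A$ exactly when $\alpha=0$. Every ray with small $\alpha$ arrives. The arrival point is smooth in $y$ up to $\alpha=0$, and there
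\begin{equation}
a^+=1+O(\alpha^{d-1}),\qquad
z=\begin{cases}R\sin\alpha+\alpha^{d-1}w(R,\bn)+O(\alpha^d)&(d\ge3),\\[2pt]
\alpha\,\psi_\bn(R)+O(\alpha^2)&(d=2),\end{cases}
\label{eq:graze}
\end{equation}
with $\psi_\bn(R)>0$.
\stmtend

The second says that the area of $\Xi$ can be computed from either horizon. This is evident when both horizons are smooth. The general case is proved in Appendix B.

\stmt{Lemma 3}
For a transversal diamond and a Borel set $E\subset\Xi$, the integral of $a^+d\mu$ over the rays from $p$ arriving in $E$ equals the integral of $a^-d\mu$ over the rays to $q$ arriving in $E$. We call this number $\Area(E)$.
\stmtend

\subsection{Proofs of the propositions}

\noindent\textit{Proof of Proposition 2.} Finiteness follows from \eqref{eq:mu} and \eqref{eq:graze}.

(a) Let $\Xi_\ep$ be $\Xi$ with the collar $z\le\ep$ removed. Let $N^+_\ep$ be the $\mu$-measure of all rays from $p$ except those arriving in the collar, and define $N^-_\ep$ likewise for $q$. Lemmas 2 and 3 give
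\begin{equation}
\Area(\Xi_\ep)=N^+_\ep-D^++O(\ep)=N^-_\ep-D^-+O(\ep).
\label{eq:balance}
\end{equation}
Proposition 3 in Section IV, whose proof uses only Lemma 2 and assumption (iii), gives $N^+_\ep-N^-_\ep=O(\ep)$. Letting $\ep\to0$ we obtain $D^+=D^-$.

(b) Let $q'$ be in the interior of $(p,q)$. A ray from $p$ that arrives at $\Xi(p,q)$ starts in $I^-(q')$ and has left it by the time of arrival. It therefore arrives at $\Xi(p,q')$ earlier, with no smaller value of $a$. Together with the time reversed statement, this gives for all diamonds
\begin{equation}
D^+(p,q')\le D^+(p,q),\qquad D^-(p',q)\le D^-(p,q).
\label{eq:oneside}
\end{equation}
Choose $q''$ in the interior of $(q',q)$ such that $(p,q'')$ and $(p',q'')$ are both transversal. Almost every $q''$ will do. By (a) and \eqref{eq:oneside},
\begin{equation}
D(p',q')\le D(p',q'')\le D(p,q'')\le D(p,q).
\end{equation}

(c) Suppose $D^+(p,q)=0$. By \eqref{eq:oneside}, $D^+(p,q')=0$ for every $q'$ in the interior. By (a), $D^-(p,q')=0$ for almost every such $q'$. For these points, almost every ray to $q'$ arrives at $\Xi(p,q')$ with $a^-=1$. The part of such a ray that lies in $I^+(p)$ is between its arrival point and $q'$, so \eqref{eq:tidal} holds there by Lemma 1. By continuity, \eqref{eq:tidal} holds on \emph{every} ray that ends in the interior of the diamond, at each of its points in $I^+(p)$.

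Now let $x\in W(p,q)$, and move $q'$ along the straight line from $p$ to $q$. Since $x\notin J^-(p)$ and $x\in I^-(q)$, there is an intermediate $q'$ with $x\in\pa J^-(q')$. Thus $x$ lies on a ray to $q'$. This ray meets the boundary transversally, so the null geodesics from $x$ in all nearby directions also end in the interior of the diamond. Hence \eqref{eq:tidal} holds at $x$ for an open set of null directions. Its left side is a polynomial and the sphere of null directions is connected, so it holds for all of them.

This forces constant sectional curvature at $x$ \cite{Harris}, for the following reason. For $d=2$ it says that $R_{kk}=0$ for all null $k$. Then $R_{ab}\propto g_{ab}$, which determines the curvature. For $d\ge3$, take an orthonormal triple $e_0,n,X$ with $e_0$ timelike, and add \eqref{eq:tidal} for $k=e_0\pm n$. The sectional curvatures then satisfy $\kappa(e_0,X)=\kappa(n,X)=\kappa(e_0,n)$. Any two vectors orthogonal to $e_0$ have a common normal in $e_0^\perp$, so all planes through $e_0$ have the same curvature. Any two timelike vectors lie in a common plane, so all timelike planes, and by analyticity all nondegenerate planes, have the same curvature.

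By Schur's lemma this curvature is locally constant on $W(p,q)$. The ray from $x$ to $q'$ stays in $W(p,q)$, and the curvature tends to $-1$ along it by \eqref{eq:FG}. So the constant is $-1$. \hfill$\square$

\vspace{0.2cm}
\noindent\textit{Proof of Proposition 1.} We first show that for a regular wave front every ray arrives, with $a>0$.

Through each $x\in\Xi$ pass a ray from $p$ and a ray to $q$. Any such ray is normal to $\Xi$, because otherwise $\Xi$ would enter $I^+(p)$ or $I^-(q)$. There are just two null normal directions, and by transversality a ray from $p$ and a ray to $q$ cannot share one. So the ray from $p$ through $x$ is unique. By the compactness in Lemma 2 its direction is continuous in $x$, and it is therefore a smooth null normal field.

Following this field back to the boundary gives smooth functions $y(x)$ and $s(x)$ with $\gamma_{y(x)}(s(x))=x$. The metric of $\Xi$ is the pullback of $h$ by $y$. It is positive definite, so $a>0$ and $y:\Xi\to\mathbb H$ is a local diffeomorphism. The image of $y$ is open, and it is closed and nonempty by Lemma 2. Hence it is all of $\mathbb H$. The same argument applies to the rays to $q$. In particular, the two null expansions of $\Xi$ are those of the two congruences.

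It is now clear that (a) implies (b). If (b) holds, Lemma 1 gives $a^+=1$ for every ray. Then $D^+=0$, and Proposition 2(c) gives (c).

Finally assume (c). Up to $\Xi$ the rays of both congruences lie in the closure of $W(p,q)$, so they obey \eqref{eq:tidal}. Modulo $k$, their Jacobi fields are then linear in $\lambda$ in a parallel frame. Their norms have finite limits at the boundary, where $|\lambda|\to\infty$, so they are constant. Both expansions vanish, which is (a). \hfill$\square$

\vspace{0.2cm}
\noindent\textit{Proof of Corollary 1.} Let $\Xi_0$ be a component of $\Xi_{\mathcal D}$. As above, one smooth null normal field of $\Xi_0$ is tangent to geodesics coming from $\mathcal D$, and the other to geodesics going to $\mathcal D$. Consider the first family. It has no focal point between $\Xi_0$ and the boundary, since otherwise a point of $\Xi_0$ would lie in $I^+(\mathcal D)$.

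Let $\rho^{d-1}$ be the area element of this family. By \eqref{eq:rho}, $\rho$ is positive and concave on a half line of $\lambda$, and by extremality $\dot\rho=0$ at the end of that half line. So $\rho$ is constant and $\sigma=0$. Every Jacobi field $J$ of the family thus has constant $g$-norm, and its $\bar g$-norm vanishes at the boundary.

The variation of the boundary endpoint has the form $J+ck$. It is orthogonal to $k$ and null, hence proportional to $k$. It is also tangent to $\pa M$, while $k$ is not, so it vanishes. All the geodesics therefore start at one point $p\in\mathcal D$. Likewise the second family ends at one point $q\in\mathcal D$. The broken geodesics show that $q\in I^+(p)$, and $\Xi_0\subset\Xi(p,q)$.

Since $\Xi_0$ is closed in $M$, the open and closed argument above shows that every ray from $p$ meets $\Xi_0$. By hypothesis none of them ends at $q$. So the diamond is transversal, each ray meets $\Xi(p,q)$ once, and $\Xi_0=\Xi(p,q)$. Proposition 1 now applies. \hfill$\square$

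\vspace{0.2cm}
Conservation of $T_{\mu\nu}$ is essential in Proposition 1. A shell injected into pure AdS from the boundary at a time $0<t<R$ curves the wedge, but does not touch the rays from $p$ before they arrive.

\section{Flux formula}

The flux formula of \cite{TN} counts the rays that have passed a screen at $z=\ep$ when the wave front is formed. In our notation this count is $N_\ep^+$. We now evaluate it in a general spacetime. Let $S_A^{\rm vac}$ be the EE of the ball in pure AdS with the same cutoff, and let
\begin{equation}
K_A=2\pi\int_A\frac{R^2-|\bx|^2}{2R}\,T_{tt}\,d^{d-1}x
\end{equation}
be the vacuum modular energy \cite{CHM}.

\stmt{Proposition 3}
For every diamond,
\begin{equation}
N_\ep^\pm=\begin{cases}4G_N\left(S_A^{\rm vac}+K_A\right)+O(\ep)&(d\ge3),\\[4pt]
\log\dfrac{4\,\psi_+(R)\,\psi_-(R)}{\ep^2}+O(\ep)&(d=2).\end{cases}
\label{eq:flux}
\end{equation}
\stmtend

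\noindent\textit{Proof.} By Lemma 2, for small $\ep$ the rays counted in $N^+_\ep$ are those with $\alpha>\alpha_\ep(\bn)$, where $\alpha_\ep$ solves $z=\ep$ in \eqref{eq:graze}.

Let $d\ge3$ and $\alpha_0=\arcsin(\ep/R)$. In pure AdS, $a=1$ and the wave front is the RT hemisphere, so $\mu\{\alpha>\alpha_0\}=4G_NS_A^{\rm vac}$. From \eqref{eq:graze},
\begin{equation}
\alpha_\ep=\alpha_0-\alpha_0^{d-1}\,\frac{w(R,\bn)}{R}+O(\ep^d).
\end{equation}
Integrating \eqref{eq:mu} from $\alpha_\ep$ to $\alpha_0$ gives $\int w(R,\bn)\,d\bn/R+O(\ep)$. With \eqref{eq:w} this becomes
\begin{equation}
\frac{N^+_\ep}{4G_N}-S_A^{\rm vac}=2\pi\int d\bn\int_0^Rds\;s^{d-1}\left(1-\frac sR\right)T_{kk}+O(\ep).
\label{eq:cone}
\end{equation}
The vector field
\begin{equation}
\zeta=\frac{\pi}{R}\left[(R^2-t^2-|\bx|^2)\,\pa_t-2t\,\bx\cdot\pa_\bx\right]
\end{equation}
is conformal Killing, so the current $T_{\mu\nu}\zeta^\nu$ is conserved by (iii). On the light cone of $p$ we have $\zeta=2\pi s(1-s/R)k$, and the integral in \eqref{eq:cone} is the flux of this current through the cone. It equals the flux through $A$, which is $K_A$. The time reversed calculation gives the same value for $N^-_\ep$.

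Let $d=2$, so that $\bn=\pm1$ and $\alpha_\ep=\ep/\psi_\pm(R)+O(\ep^2)$. Then $N^+_\ep=-\sum_\pm\log\tan(\alpha_\ep/2)$, which is \eqref{eq:flux}. By (iii), $\tau_{kk}$ for $k=\pa_t\pm\pa_x$ depends only on $t\pm x$. The functions $\tilde\psi_\pm$ belonging to $q$ therefore solve \eqref{eq:psi} with the reflected potentials $\tau_{kk}(R-s,\pm)$. The Wronskian of $\psi_\pm(s)$ and $\tilde\psi_\pm(R-s)$ is constant. Evaluating it at $s=0$ and $s=R$ gives $\tilde\psi_\pm(R)=\psi_\pm(R)$, so $N^-_\ep$ has the same value. \hfill$\square$

\vspace{0.2cm}
For the BTZ spacetime of mass $M$ we have $\tau_{kk}=M$ and $\psi_\pm=\sinh(\sqrt M s)/\sqrt M$. Thus
\begin{equation}
N_\ep^\pm=2\log\frac{2\sinh(\sqrt MR)}{\ep\sqrt M}+O(\ep),
\label{eq:BTZ}
\end{equation}
which is the result of \cite{TN}. For $d\ge3$, in contrast, the count is exactly linear in the stress tensor. Equations \eqref{eq:balance} and \eqref{eq:flux} prove \eqref{eq:intro} for transversal diamonds, up to terms that vanish with the cutoff.

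To compare with the EE we use one known result: under the null energy condition, the area of $\mathcal M_A$ does not exceed that of the causal information surface \cite{Wall}. For a ball in a static slice this is just the minimality of $\mathcal M_A$. Combining it with \eqref{eq:balance}, \eqref{eq:flux} and Proposition 2(c) gives the following.

\stmt{Corollary 2}
For a transversal diamond, $4G_NS_A\le N^+_\ep-D+o(1)$ as $\ep\to0$. For $d\ge3$ this says that the relative entropy obeys
\begin{equation}
S_{\rm rel}:=K_A-\left(S_A-S_A^{\rm vac}\right)\ \ge\ \frac{D}{4G_N}\ \ge\ 0 .
\label{eq:rel}
\end{equation}
The ray count equals the EE only if the wedge is locally AdS. In particular, for $d\ge3$, $S_{\rm rel}=0$ implies that the wedge is locally AdS.
\stmtend

The same condition decides whether the rays are bit threads. In a static spacetime with a regular wave front, the conserved number current of the rays has norm $1/a\ge1$, in units in which bit threads have norm at most one. It respects the bound up to the wave front exactly when $D=0$.

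As a demonstration, we compute $D$ to leading order for a small ball in the black brane with $d\ge3$,
\begin{equation}
ds^2=\frac{1}{u^2}\left[-(1-mu^d)\,dt^2+\frac{du^2}{1-mu^d}+d\bx^2\right].
\end{equation}
Take a ray with unit energy and transverse momentum $\cos\alpha$. The planar version of \eqref{eq:xi} shows that the tidal matrix has the eigenvalue $E=\frac d2\,m\,u^{d+2}\cos^2\alpha$ with multiplicity $d-2$. Since $R_{kk}=0$, the remaining eigenvalue is $-(d-2)E$. At order $m^0$ we have $u=s\sin\alpha$ and $\lambda=-1/(s\sin^2\alpha)$, and the ray arrives at $s=R$. To leading order, therefore,
\begin{equation}
\sigma^2=(d-1)(d-2)\left(\int_{-\infty}^\lambda E\,d\lambda'\right)^2
=\frac{d^2(d-1)(d-2)}{4(d+1)^2}\,m^2s^{2d+2}\cos^4\alpha\,\sin^{2d}\alpha .
\end{equation}
Equation \eqref{eq:int} gives, to the same order,
\begin{equation}
1-a^+=\int_0^R\left(\frac1s-\frac1R\right)\frac{\sigma^2\,ds}{s^2\sin^4\alpha}
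=\frac{d(d-1)(d-2)}{8(d+1)^2(2d+1)}\,m^2R^{2d}\cos^4\alpha\,\sin^{2d-4}\alpha .
\end{equation}
Integrating with the measure \eqref{eq:mu}, we obtain
\begin{equation}
D=\mathrm{Vol}(\mathrm S^{d-2})\,\frac{\sqrt\pi\,(d-1)\,\Gamma(d+1)}{2^{d+4}\,(d+1)\,\Gamma(d+\frac32)}\;m^2R^{2d}+O(m^3R^{3d}).
\label{eq:Dbrane}
\end{equation}
The fraction is $1/280$ for $d=3$ and $1/525$ for $d=4$. Divided by $4G_N$, Eq.~\eqref{eq:Dbrane} is the second order relative entropy found in \cite{BCHM} by solving for the minimal surface. As a further check, its formal value at $d=2$ is $m^2R^4/90$, which is minus the quadratic term of \eqref{eq:BTZ} with $M=m$.

The bound \eqref{eq:rel} is thus saturated at leading order. This is expected, because the second order relative entropy is the canonical energy \cite{LVR}, whose flux through a horizon is the squared shear \cite{HW}. Moreover, the mean curvature of the wave front is of order $m^2$, so in perturbation theory its area exceeds the RT area only at order $m^4R^{4d}$. For small balls the wave front is therefore an excellent approximation to the RT surface, although it is never exact.

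\section{Summary}

We have shown that a regular wave front emitted from a boundary point is extremal exactly when its causal wedge is locally AdS. This holds in any dimension, with no symmetry, and for any matter that obeys the null energy condition and the stated falloff. The BTZ spacetime has extremal wave fronts because it is locally AdS. The envelopes of wave fronts suggested in \cite{TN} for other shapes give no new smooth extremal surfaces.

The proof compares the areas lost on the two horizons of the wedge, which are equal because the boundary stress tensor is conserved and traceless. Their common value $D$ behaves as a quasilocal energy: it is nonnegative, monotone under inclusion, and zero only for locally AdS wedges. For $d\ge3$ the number of rays measures the modular energy, and $D$ is a lower bound on the amount by which this number exceeds the RT area.

Our results require a conformally flat boundary without sources and a smooth Fefferman-Graham expansion. Slowly decaying matter and quantum violations of the null energy condition are not covered. The rigidity statement concerns the local geometry of the causal wedge. It does not say that an extremal wave front is the smallest extremal surface, which already fails for large intervals in the BTZ spacetime.

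\appendix
\section{Null rays near the AdS boundary}

We prove Lemma 2 in four steps.

\textit{Causal structure.} In a globally hyperbolic spacetime with timelike boundary, the sets $J^\pm(x)$ are closed, causal diamonds are compact, and no inextendible causal curve is imprisoned in a compact set \cite{AFS}. By \eqref{eq:FG}, $U$ is totally geodesic for $\bar g$. Extend $\bar g$ smoothly to $z<0$. In a small convex neighborhood, a geodesic that meets $z=0$ twice lies in $z=0$, so the geodesic between two points of $\bar M$ stays in $\bar M$. The usual local arguments therefore apply at the boundary. In particular, an achronal causal curve is an unbroken null geodesic. Such a geodesic either lies in $\pa M$ or meets it transversally, at endpoints only. By (ii), the boundary points of $\pa J^+(p)\cap\pa J^-(q)$ form $\pa A$, and $\Xi\cup\pa A$ is compact.

\textit{Compactness.} Let $x_j=\gamma_{y_j}(s_j)\in\pa J^+(p)$ converge to $x\in\Xi\cup\pa A$, and pass to a subsequence with $y_j\to y\in\overline{\mathbb H}$. For large $j$ the segments lie in the compact set $J^+(p)\cap J^-(q_1)$, with $q_1$ slightly later than $q$. The geodesic $\gamma_y$ leaves this set at a finite parameter, either inside $\bar M$ or by crossing $z=0$, and so do its neighbors. Hence the $s_j$ are bounded, and $x=\gamma_y(s)$ for a limit point $s$.

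If $\alpha=0$, then $x$ is on the boundary and lies in $\pa A$. Conversely, suppose $x\in\pa A$ and $\alpha>0$. The ray followed by the boundary generator beyond $x$ is a broken null curve. It puts points of the boundary light cone of $p$ in $I^+(p)$, contrary to (ii). This proves the first statement of the lemma. It also shows that every point of $\pa J^+(p)$ near $\pa A$ has the form $\gamma_y(s)$ with $\alpha$ small and $s$ near $R$.

\textit{Expansion in $\alpha$.} The map $(s,\alpha,\bn)\mapsto\gamma_y(s)$ is smooth up to $\alpha=0$, where it gives the straight boundary generators. So $z$ and $z'=dz/ds$ are $O(\alpha)$. Each remainder $O(\alpha^j)$ below is $\alpha^j$ times a smooth function, and may be differentiated. The geodesic equations of $\bar g$ give
\begin{equation}
z''=\tfrac12\,\pa_z(z^d\tau_{\mu\nu})\,x'^\mu x'^\nu=\tfrac d2\,z^{d-1}\tau_{kk}+O(\alpha^d),\qquad
x''^\mu=O(z^d)+O(z^{d-1}z')=O(\alpha^d).
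\end{equation}
Hence $t=s-R+O(\alpha^d)$, $\bx=s\cos\alpha\,\bn+O(\alpha^d)$, and
\begin{equation}
z=\begin{cases}s\sin\alpha+\alpha^{d-1}w(s,\bn)+O(\alpha^d)&(d\ge3),\\ \alpha\,\psi_\bn(s)+O(\alpha^2)&(d=2).\end{cases}
\label{eq:zs}
\end{equation}
For $d\ge3$ one iteration suffices, because the next correction is $O(\alpha^{2d-3})$ and $2d-3\ge d$.

For $d=2$ we must show that $\psi_\bn>0$ on $(0,R]$. Otherwise, for $R'$ slightly larger than $R$, the operator $-\pa_s^2+\tau_{kk}$ on $[0,R']$ has a negative lowest Dirichlet eigenvalue, with an eigenfunction $\varphi\ge0$. For small $\delta$ consider the curve $z=\delta\,\varphi(s)$, $\bx=s\bn$, $t=s-R+v(s)$, where $v(0)=0$ and $v$ is chosen to make the curve null. Then
\begin{equation}
v(R')=\frac{\delta^2}{2}\int_0^{R'}\left(\varphi'^2+\tau_{kk}\varphi^2\right)ds+O(\delta^3)<0 .
\end{equation}
This curve joins spacelike separated boundary points, contrary to (ii).

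\textit{The arrival point.} It follows that $(s,\alpha,\bn)\mapsto(\bx,z)$ is a diffeomorphism of manifolds with boundary near $s=R$, $\alpha=0$. The grazing rays thus sweep out a smooth graph $t=F(\bx,z)$ near $\pa A$. There $\pa J^+(p)$ is contained in this graph, by the second step. It also meets every nearby line of constant $(\bx,z)$, since such a line passes from outside $J^+(p)$ into $I^+(p)$. So the two sets coincide near $\pa A$.

The same holds for $\pa J^-(q)$, and the expansions above give its equation as
\begin{equation}
t+\sqrt{|\bx|^2+z^2}=R+O(z^d).
\end{equation}
Along a ray from $p$ the left side equals $2s-R+O(\alpha^d)$. Every grazing ray therefore crosses $\pa J^-(q)$ transversally, and arrives at a smooth parameter value $s=R+O(\alpha^d)$. With \eqref{eq:zs} this gives the formula for $z$ in \eqref{eq:graze}.

For $d\ge3$, differentiating the expansions with respect to $\alpha$ and $\bn$ gives the $\bar g$-area element
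\begin{equation}
s^{d-1}\cos^{d-2}\alpha\left[1+(d-1)\,\alpha^{d-2}\,\frac ws+O(\alpha^{d-1})\right]d\alpha\,d\bn .
\end{equation}
The physical area element is obtained by dividing by
\begin{equation}
z^{d-1}=s^{d-1}\sin^{d-1}\alpha\left[1+(d-1)\,\alpha^{d-2}\,\frac ws+O(\alpha^{d-1})\right].
\end{equation}
The terms in $w$ cancel, so $a=1+O(\alpha^{d-1})$. For $d=2$ the two quantities are $[\psi_\bn+O(\alpha)]\,d\alpha$ and $\alpha[\psi_\bn+O(\alpha)]$, so $a=1+O(\alpha)$. \hfill$\square$

\section{Wave fronts with caustics}

We prove Lemma 3. Denote the rays to $q$ by $\tilde\gamma_{y'}(s')$, their tangent by $l$, and their area density by $\tilde a$. Let $Z$ be the set of $(y,s,y',s')$ such that $\gamma_y(s)=\tilde\gamma_{y'}(s')\in M$ and $k,l$ are not parallel there. Every point of $\Xi$ lies on a ray of each family, and by transversality every such pair belongs to $Z$.

\textit{The two area elements agree.} Near a point of $Z$ with $a>0$, the rays from $p$ sweep out a smooth null hypersurface with normal $k$. Since $g(k,l)\ne0$, the implicit function theorem gives $y,s,s'$ as smooth functions of $y'$ on $Z$. Differentiating $\gamma_y(s)=\tilde\gamma_{y'}(s')$ gives $J+k\,ds=\tilde J+l\,ds'$, where $J\perp k$ and $\tilde J\perp l$ are Jacobi fields. Hence $g(J,J)=g(\tilde J,\tilde J)$, and
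\begin{equation}
a\,\left|\det\frac{\pa y}{\pa y'}\right|=\tilde a ,
\label{eq:jac}
\end{equation}
with the determinant taken relative to the measures $\mu$.

\textit{Conjugate points do not contribute.} Rays from $p$ with $a=0$ do not contribute to $\int a^+d\mu$. If $a>0$ and $\tilde a=0$, then by \eqref{eq:jac} $y$ is a critical value of one of countably many smooth maps $y'\mapsto y$. By Sard's theorem such $y$ form a null set. We may therefore restrict attention to
\begin{equation}
Z_0=Z\cap\{a>0,\ \tilde a>0\}.
\end{equation}
This is a $(d-1)$-dimensional manifold on which both $y$ and $y'$ are local coordinates. By \eqref{eq:jac} it carries the measure $d\nu=a\,d\mu(y)=\tilde a\,d\mu(y')$. Let $Z_E\subset Z_0$ be the part whose meeting point lies in $E$.

\textit{Crossings do not contribute.} We claim that the projection from $Z_E$ to $y$ is one to one outside a null set. Cover $Z_0$ by countably many patches, each parametrized by $y$, with $s=s_i(y)$ on the $i$th patch. Suppose that two distinct points of $Z_E$, in patches $i$ and $j$, have the same $y$. A ray meets $\Xi$ only once, so $s_i(y)=s_j(y)$.

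If also $ds_i=ds_j$ at $y$, the spacelike surfaces $\gamma_y(s_i(y))$ and $\gamma_y(s_j(y))$ have the same tangent plane there. This plane has only one null normal direction besides $k$. The two rays to $q$ would then coincide, and so would the two points of $Z_E$. Thus $y$ belongs to $\{s_i=s_j,\ ds_i\ne ds_j\}$, which is a hypersurface in $\mathbb H$. A countable union of hypersurfaces is a null set, and so is its preimage in $Z_0$. This proves the claim.

The integral of $a^+d\mu$ over the rays arriving in $E$ is therefore $\nu(Z_E)$. Since $\nu(Z_E)$ is symmetric in $p$ and $q$, it is also the corresponding integral of $a^-d\mu$. \hfill$\square$

\end{document}
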